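# When can a moving observer tell a real thermal bath from the vacuum? A sharp integral test

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer moves through a real thermal bath of a free massless scalar field in four dimensions. We ask how closely an observer in the Minkowski vacuum, on any trajectory, can imitate this experience. The measure is the least error probability $P$ of a single-run test built from the field on the worldline, with no weak-coupling approximation. It is governed by the integral $J=T\int(1+\eta)^2e^{-\eta}d\tau$, where $T$ is the temperature and $\eta$ is the rapidity relative to the bath. On every timelike worldline, the vacuum imitates the bath with $P\ge\frac14e^{-800J}$. Conversely, for regular worldlines that keep moving, every regular imitation has $P\le Ce^{-cJ}$. The bath can thus be identified with certainty exactly when $J$ diverges. A rotating observer rejects any vacuum trajectory whatsoever with exponentially small error. An eternal Rindler observer can never be certain that the bath is present.

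## I. Introduction

A uniformly accelerated detector in the Minkowski vacuum responds thermally at temperature $a/2\pi$ [1]. For a massless scalar in four dimensions, its Green's function even coincides with that of a detector at rest in a real bath [2]. Does the agreement survive when the detector in the bath moves?

Kolekar and Padmanabhan found that in two dimensions an accelerated observer in a bath and a "Rindler-Rindler" observer in the vacuum see the same spectrum [3]. Chowdhury, Das, Dalui and Majhi [4] re-examined this pair. They also compared, numerically, a rotating detector in a bath with one rotating in a Rindler frame. They concluded that the equivalence may fail, and described the conclusion as suggestive. Bunney, Parry, Perche and Louko [5] later showed that circular motion in a bath and circular motion around an accelerated axis generally give different transition rates. Inertial motion in a bath was compared with a drifting accelerated detector in [6].

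Each of these works tests one chosen vacuum trajectory, through a response function or another expectation value. A better vacuum trajectory might remove the difference. Moreover, a difference of expectation values does not say whether one observer, in one history, can detect it.

*In this paper we optimise over both the vacuum trajectory and the measurement, and determine the exponent of the resulting error probability up to constant factors.*

Several earlier ideas enter. Costa and Matsas observed that a fast detector is only weakly affected by a bath [7]. Hypothesis testing was applied to the Unruh effect in [8], and algebras of fields on a worldline are discussed in [9]. The general criterion for quasi-equivalence of Gaussian states is that of Araki and Yamagami [10]. Passegger and Verch proved the disjointness of baths at rest in different inertial frames, as states on the full field algebra [11]. To our knowledge, neither the integral test nor the bounds below appear in this literature.

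Section II sets up the problem and states the two theorems, which are proved in Sections III and IV. Sections V and VI apply them to the models of [4], and Section VII concludes. Longer derivations are given in the appendices.

## II. Framework

The signature is $(+,-,-,-)$ and $\hbar=c=k_B=1$. A *worldline* is a smooth future-directed timelike curve $x(\tau)=(t,\mathbf x)$, parametrised by proper time $\tau\in\mathbb R$. Its four-velocity is $u$, and $u^0=\gamma=\cosh\eta$ with $\eta\ge0$ in the rest frame of the bath. We write $s=\tau-\tau'$ and $f'=f(\tau')$. Dots denote derivatives. From here on $c$ and $C$ denote positive constants that may change from line to line.

### A. Green's functions on a worldline

The squared interval is

$$\sigma_x(\tau,\tau')=(x(\tau)-x(\tau'))^2=\int_{\tau'}^{\tau}\!\!\int_{\tau'}^{\tau}u(\tau_1)\cdot u(\tau_2)\,d\tau_1d\tau_2\ \ge s^2. \tag{1}$$

It increases when the interval between $\tau'$ and $\tau$ is enlarged. The vacuum Wightman function on the worldline is [12]

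$$G_0=-\frac{1}{4\pi^2(s-i0)^2}+\frac{k_x}{4\pi^2},\qquad k_x=\frac1{s^2}-\frac1{\sigma_x}, \tag{2}$$

where $k_x$ is smooth and $0\le k_x\le s^{-2}$. In the bath it is $G_T=G_0+G_{\rm th}$, with

$$G_{\rm th}=\int\frac{d^3p}{(2\pi)^3|\mathbf p|}\,\frac{\cos p\cdot(x-x')}{e^{|\mathbf p|/T}-1}
=\frac{T}{8\pi r}\Big[\Lambda\big(\pi T(\Delta t+r)\big)-\Lambda\big(\pi T(\Delta t-r)\big)\Big]. \tag{3}$$

Here $\Delta t=|t-t'|$, $r=|\mathbf x-\mathbf x'|$ and $\Lambda(z)=\coth z-1/z$ [13]. Since $\Lambda$ increases, $G_{\rm th}\ge0$. On the diagonal, $G_{\rm th}=T^2/12$. Off the diagonal,

$$G_T=-\frac1{4\pi^2K},\qquad K=\frac{2r\,(\cosh\kappa\Delta t-\cosh\kappa r)}{\kappa\sinh\kappa r},\qquad \kappa=2\pi T. \tag{4}$$

Therefore $K\ge\sigma_x\ge s^2$, and

$$|G_0|,\ |G_T|\le\frac1{4\pi^2s^2}\qquad(s\neq0). \tag{5}$$

For real $f\in C_c^\infty(\mathbb R)$ put $\phi(f)=\int f(\tau)\phi(x(\tau))d\tau$. Let $\mu_x(f)$ be its variance in the vacuum, and $\mu_x(f)+\nu_x(f)$ its variance in the bath. Define

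$$E(f)=\iint\frac{(f-f')^2}{s^2}=\int|\omega||\hat f(\omega)|^2d\omega,\qquad V_x(\tau)=\int k_x\,d\tau',$$

where $\hat f=\int fe^{i\omega\tau}d\tau$. Equation (2) gives

$$8\pi^2\mu_x(f)=E(f)+2\iint k_xff'=\iint\frac{(f-f')^2}{\sigma_x}+2\int V_xf^2 . \tag{6}$$

Use $4ff'\ge-(f-f')^2$ in the first expression and $0<1/\sigma_x\le s^{-2}$ in the second. Then

$$\max\Big\{\tfrac12E(f),\ 2\!\int V_xf^2\Big\}\le8\pi^2\mu_x(f)\le E(f)+2\!\int V_xf^2 . \tag{7}$$

If the proper acceleration is at most $A$, then $u\cdot u'\le\cosh As$. Hence $\sigma_x\le4A^{-2}\sinh^2(As/2)$, which gives

$$k_x\le A^2/12,\qquad V_x\le A. \tag{8}$$

To bound $\nu_x$, let $\lambda=t-\mathbf n\cdot\mathbf x$ for a unit vector $\mathbf n$. By (3),

$$\nu_x(f)=\int\frac{d\mathbf n}{4\pi}\int_0^\infty\frac{dp}{2\pi^2}\,\frac{p}{e^{p/T}-1}\Big|\int fe^{ip\lambda}d\tau\Big|^2 .$$

Bound $p/(e^{p/T}-1)$ by $T$, and apply Plancherel's theorem in the increasing variable $\lambda$. The angular average of $1/\dot\lambda$ is $\eta/\sinh\eta$, so

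$$\nu_x(f)\le\frac T{2\pi}\int\theta(\eta)f^2d\tau,\qquad \theta(\eta)=\frac{\eta}{\sinh\eta}. \tag{9}$$

The coefficient is the zero-gap rate of the inertial detector in [7], but (9) holds on every worldline.

### B. Detector response in a single run

By (2), the commutator is the same on all worldlines and in both states:

$$[\phi(f),\phi(g)]=\frac i{2\pi}\int f\dot g\,d\tau. \tag{10}$$

For an open interval $I$, the operators $e^{i\phi(f)}$ with $f\in C_c^\infty(I)$ therefore generate the same Weyl algebra $\mathcal A(I)$ on every worldline. The bath seen along $x$ and the vacuum seen along $y$ are two centred Gaussian states, $\omega^T_x$ and $\omega^0_y$, on this algebra. With equal priors, the least error probability of a test between them is [14]

$$P_{x,y}(I)=\tfrac12-\tfrac14\big\|\omega^T_x-\omega^0_y\big\|_{\mathcal A(I)}. \tag{11}$$

By Kaplansky's density theorem, the norm is unchanged if we admit the weak closure in the sum of the two representations. Measurements of field amplitudes and of particle numbers are thus allowed.

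A pointlike monopole detector interacts with the field only through these operators. So $P$ bounds its error for any internal structure and any coupling strength. The value $P=\frac12$ means exact indistinguishability, and $P=0$ means that the error can be made arbitrarily small.

### C. The two bounds

Define

$$J_x(I)=T\int_I(1+\eta)^2e^{-\eta}\,d\tau. \tag{12}$$

**Theorem 1.** *For every worldline $x$ and every open interval $I$, bounded or not,*

$$P_{x,x}(I)\ge\tfrac12\Big(1-\sqrt{1-e^{-800J_x(I)}}\Big)\ge\tfrac14e^{-800J_x(I)}. \tag{13}$$

The converse needs three definitions.

- A worldline is *regular* if each derivative of $u$ is bounded in the instantaneous rest frame.
- It *keeps moving* if there are $\ell,d>0$ such that its spatial path has diameter at least $d$ during every proper time interval of length $\ell$.
- It belongs to $\mathcal Y_A$ if the rest-frame components of the first three derivatives of $u$ have Euclidean length at most $A$, in units with $\kappa=1$.

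Uniform acceleration, uniform rotation, harmonic oscillation and inertial motion at nonzero speed are all regular and keep moving.

**Theorem 2.** *Let $x$ be regular and keep moving. For each $A$ there are $c,C>0$, depending only on $x$, $T$ and $A$, such that*

$$P_{x,y}(I)\le Ce^{-cJ_x(I)} \tag{14}$$

*for all intervals $I$ and all $y\in\mathcal Y_A$. If $\gamma$ is bounded on $x$, then (14) holds for all worldlines $y$, with constants depending only on $x$ and $T$.*

For such $x$, take $A$ large enough that $x\in\mathcal Y_A$. The theorems combine to give

$$\tfrac14e^{-800J_x(I)}\le\sup_{y\in\mathcal Y_A}P_{x,y}(I)\le Ce^{-cJ_x(I)}. \tag{15}$$

*Hence every such vacuum imitation can be rejected with certainty if and only if*

$$\int\frac{(1+\ln\gamma)^2}{\gamma}\,d\tau=\infty. \tag{16}$$

## III. Arbitrary observer in thermal bath

We prove Theorem 1, assuming $J=J_x(I)<\infty$. It suffices to prove the bound for the algebra generated by each finite-dimensional space $F\subset C_c^\infty(I)$, since the union of these algebras is dense. On $F$ we regard $\mu=\mu_x>0$ and $\nu=\nu_x\ge0$ as matrices.

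### A. Overlap with the vacuum

On $F$, the thermal state is the vacuum displaced by a classical Gaussian variable $\zeta\in F^*$ of covariance $\nu$. A given displacement $\zeta$ is produced by the coherent state $|\alpha\rangle$ with one-particle amplitude $\alpha=\frac12\phi(\mu^{-1}\zeta)|0\rangle$. Indeed,

$$2\,{\rm Re}\langle\alpha,\phi(f)|0\rangle\rangle=\zeta(f),\qquad \|\alpha\|^2=\tfrac14\zeta^T\mu^{-1}\zeta .$$

The mean vacuum overlap is a Gaussian integral:

$$\mathcal F=\mathbb E\,e^{-\|\alpha\|^2}=\det\big(1+\tfrac12\mu^{-1}\nu\big)^{-1/2}. \tag{17}$$

The vacuum and $|\alpha\rangle$ differ in norm by $2(1-e^{-\|\alpha\|^2})^{1/2}$. By convexity of the norm and Jensen's inequality, the two states on $F$ differ by at most $2\sqrt{1-\mathcal F}$. It remains to show that the logarithm of the determinant is at most $1600J$.

### B. Estimate of the determinant

We separate the worldline according to its rapidity. For $n=0,1,2,\dots$ let $\psi_n=\cos\frac\pi2(\eta-n)$ where $|\eta-n|<1$, and $\psi_n=0$ elsewhere. Then $\sum\psi_n^2=1$. Appendix A proves that

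$$\sum_nE(\psi_nf)\le304\pi^2\mu_x(f). \tag{18}$$

No bound on the acceleration is needed, because a change of rapidity creates enough vacuum noise to pay for the cut.

Let $F_n=\psi_nF$. Only finitely many of these spaces are nonzero. The map $f\mapsto(\psi_nf)_n$ embeds $F$ in $\bigoplus F_n$. On this sum consider the forms $\sum E(g_n)$ and $\nu(\sum\psi_ng_n)$. The second restricts to $\nu$ on $F$, and the first is controlled by (18).

Apply the min-max principle, and then Fischer's inequality, which bounds the determinant of a positive matrix by the product of the determinants of its diagonal blocks. This gives

$$\det\big(1+\tfrac12\mu^{-1}\nu\big)\le\prod_n\det{}_{F_n}\big(1+152\pi^2E^{-1}\nu^{(n)}\big), \tag{19}$$

where $\nu^{(n)}(g)=\nu(\psi_ng)$.

Functions in $F_n$ vanish outside $S_n=\{\tau\in I:|\eta-n|<1\}$. This set has finite measure $\ell_n$ because $J<\infty$. Let $e_1\le e_2\le\dots$ and $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $E$ and $\nu^{(n)}$ on $F_n$, relative to the $L^2$ product. With $\theta_n=\sup_{S_n}\theta(\eta)$,

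$$e_j\ge\frac{\pi^2j}{\ell_n},\qquad \nu_j\le\min\Big\{\frac{T\theta_n}{2\pi},\frac{T^2\ell_n}{12j}\Big\}. \tag{20}$$

The bounds on $\nu_j$ follow from (9) and from ${\rm Tr}\,\nu^{(n)}\le T^2\ell_n/12$.

The bound on $e_j$ follows by the Li–Yau argument [15]. For the first $j$ orthonormal eigenfunctions, $\sum_i|\hat g_i|^2$ is at most $\ell_n$ by Bessel's inequality and has integral $2\pi j$. Its integral against $|\omega|$ is therefore at least $\pi^2j^2/\ell_n$. That integral equals $e_1+\dots+e_j\le je_j$.

Fiedler's inequality [16] states that for positive semidefinite matrices $X$ and $Y$, $\det(X+Y)\le\prod(x_j+y_j)$, with the eigenvalues $x_j$ increasing and $y_j$ decreasing. The logarithm of the $n$th factor in (19) is thus at most

$$\sum_{j\geq1}\ln\Big(1+\frac{152\pi^2\nu_j}{e_j}\Big)\le T\ell_n\int_0^\infty\ln\Big(1+\min\Big\{\frac{25\theta_n}z,\frac{13}{z^2}\Big\}\Big)dz .$$

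Splitting the integral at $z=13/(25\theta_n)$ bounds this by

$$25\,T\ell_n\theta_n\Big[2+\ln\Big(1+\frac1{48\theta_n^2}\Big)\Big]. \tag{21}$$

Now $|d\ln\theta/d\eta|\le1$ and $\theta\le(1+2\eta)e^{-\eta}$. At each point of $S_n$ it follows that

$$e^{-\eta}\le\theta_n\le e^2(1+2\eta)e^{-\eta}.$$

So (21) is at most $800\,T\int_{S_n}(1+\eta)^2e^{-\eta}d\tau$. Each $\tau$ lies in at most two of the sets $S_n$, and the total is at most $1600J$. This proves Theorem 1. ∎

## IV. Comparison with an arbitrary observer in vacuum

We prove Theorem 2 in units with $\kappa=1$. Enlarge $A$ so that $x\in\mathcal Y_A$. Since $P$ decreases as $I$ grows, we may take $I$ bounded.

Divide the time axis into cells $[2j,2j+2]$ and put $\eta_j=\eta(2j)$. A cell is *slow* if $\eta_j\le\eta_*$ and *fast* otherwise. The threshold $\eta_*$ is fixed in Sec. IV B. The two kinds of cell call for different measurements.

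### A. Field amplitudes

Let $\mathcal S$ be a finite set of nonzero real test functions, and let $\delta>0$. Call cell $j$ *marked* if, for some $f\in\mathcal S$, the variances of $\phi(f(\cdot-2j))$ in $\omega_x^T$ and in $\omega_y^0$ differ by a factor of at least $e^\delta$.

**Lemma 1.** *For any worldlines $x$ and $y$, if $I$ contains $n$ marked cells, then $P_{x,y}(I)\le Ce^{-cn}$. The constants depend only on $\mathcal S$ and $\delta$.*

*Proof.* Select $n'$ marked cells whose test functions are supported in $I$, with consecutive supports at least $D$ apart. We can arrange $n'\ge c_Dn-C_D$. The corresponding amplitudes commute by (10). They are jointly Gaussian, with covariance matrices $C_1$ and $C_2$ under the two hypotheses.

The variances are bounded below by (7). By (5), the covariance of the $i$th and $l$th amplitudes is at most $C/(D|i-l|)^2$ in modulus. For large $D$, each $C_a$ therefore lies between $1-\varepsilon$ and $1+\varepsilon$ times its diagonal part. The Bhattacharyya bound for the two Gaussian laws gives

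$$P\le\frac{(\det C_1\det C_2)^{1/4}}{2\det\big(\frac12(C_1+C_2)\big)^{1/2}}\le\frac12\Big[\frac{1+\varepsilon}{(1-\varepsilon)\cosh(\delta/2)}\Big]^{n'/2}.$$

Choose $\varepsilon$ so that the bracket is less than one. ∎

To mark the slow cells we need an auxiliary fact, proved in Appendix B.

**Lemma 2.** *Suppose the spatial position $\mathbf x(\tau)$ of a worldline has no finite limit as $\tau\to+\infty$ and none as $\tau\to-\infty$. Then no map $y:\mathbb R\to\mathbb R^{1,3}$ satisfies $(y(\tau)-y(\tau'))^2=K(\tau,\tau')$ for all $\tau,\tau'$.*

**Lemma 3.** *Let $x$ be regular and keep moving. For each $\eta_*$ there are $\mathcal S$ and $\delta$ such that every slow cell is marked, for every worldline $y$.*

*Proof.* Enumerate the finite sums of rational translates and dilates of a fixed nonnegative bump function. Suppose the lemma fails. Then for each $n$ there are a slow cell and a worldline $y_n$ for which the first $n$ functions give variance ratios between $e^{-1/n}$ and $e^{1/n}$.

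Translate that cell to $\tau=0$, and translate $x$ to pass through the origin. The resulting worldlines have locally bounded derivatives of every order, by regularity and $\eta(0)\le\eta_*$. A subsequence converges smoothly on compact sets to a worldline $x_\infty$ that keeps moving. Let $K$ be the kernel (4) of $x_\infty$.

The thermal variances converge along this subsequence, so the vacuum variances converge to the same limits. By polarisation, for bumps $f$ and $g$ with disjoint supports,

$$\iint\frac{f(\tau)g(\tau')}{\sigma_{y_n}}\longrightarrow\iint\frac{f(\tau)g(\tau')}{K}.$$

Place narrow bumps just outside a given interval $[\tau',\tau]$, and then just inside it. Since $\sigma_{y_n}$ is monotone and $K$ is continuous, we obtain $\sigma_{y_n}\to K$ pointwise.

By Poincaré transformations, put $y_n(0)=0$ and place $y_n(1)$ on the time axis. For fixed $\tau$, the time component of $y_n(\tau)$ is

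$$\frac{\sigma_{y_n}(\tau,0)+\sigma_{y_n}(1,0)-\sigma_{y_n}(\tau,1)}{2\sqrt{\sigma_{y_n}(1,0)}},$$

which is bounded in $n$. So is $y_n(\tau)^2$, and hence so is the whole vector. By Tychonoff's theorem the maps $y_n$ have a pointwise cluster point. It contradicts Lemma 2. ∎

Consequently, if $I$ contains $n_{\rm slow}$ slow cells,

$$P_{x,y}(I)\le Ce^{-cn_{\rm slow}}\quad\text{for every worldline }y. \tag{22}$$

### B. Particle number

On a fast cell the bath contributes few quanta, and we count them. Choose $0\le\chi\in C_c^\infty(0,2)$ with $\sum_{l\in\mathbb Z}\chi(\tau+l)^2=1$, and define

$$g_{jm}(\tau)=\chi(\tau-2j)e^{2\pi im\tau},\qquad b_{jm}=\frac{\phi(g_{jm})}{\sqrt m}\quad(m\ge1).$$

For integer $l$ we have $\int\chi^2e^{2\pi il\tau}d\tau=\delta_{l0}$, and hence $\int\chi\dot\chi e^{2\pi il\tau}d\tau=0$. By (10), the $b_{jm}$ are exactly canonical annihilation operators.

Put $\Gamma_j=e^{\eta_j}$. With $j$ running over the fast cells contained in $I$, let

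$$\mathcal N=\sum_j\ \sum_{\Gamma_j^{1/2}\le m\le\Gamma_j^{3/4}}b_{jm}^\dagger b_{jm},\qquad S=\sum_j\eta_j^2e^{-\eta_j}.$$

Appendix C shows that for $y\in\mathcal Y_A$, large $\eta_*$, and $m$ in this range,

$$\omega^0_y(b^\dagger_{jm}b_{jm})\le\frac C{m^3},\qquad \omega^T_x(b^\dagger_{jm}b_{jm})\ge\frac{c\,\eta_j}{m\,\Gamma_j}. \tag{23}$$

The constants do not depend on $\eta_*$. Summing over $m$ gives the mean counts in the two states:

$$N_0\le C\sum_je^{-\eta_j}\le CS/\eta_*^2,\qquad N_T\ge cS. \tag{24}$$

One factor of $\eta_j$ in $N_T$ comes from (23). The other comes from the logarithmic width of the frequency band.

Fix $\eta_*$ so large that $N_0\le N_T/4$, and decide for the bath when $\mathcal N\ge N_T/2$. Appendix D shows that both error probabilities are at most $e^{-cN_T}$. Thus

$$P_{x,y}(I)\le e^{-cS}. \tag{25}$$

Finally, $|\dot\eta|\le A$ implies $J_x(I)\le C(1+n_{\rm slow}+S)$. The geometric mean of (22) and (25) gives (14). If $\gamma$ is bounded, take $\eta_*=\sup\eta$ instead. Then there are no fast cells, and (22) alone gives (14) for every $y$. This proves Theorem 2. ∎

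## V. Rindler observer in thermal bath and the Rindler-Rindler case

For uniform acceleration $a$ along a line in the bath frame, $\eta=a|\tau|$, so $J_x(\mathbb R)=10T/a$. Theorem 1 gives

$$P_{x,x}(\mathbb R)\ge\tfrac14e^{-8000\,T/a}>0. \tag{26}$$

*Even in infinite proper time, no measurement on the worldline can establish with certainty that the bath is present.* By (13), the error tends to $\frac12$ as $T/a\to0$. This extends the first-order observation of [7] to all measurements.

Much weaker acceleration has the same effect. Consider straight motion with $\gamma\sim|\tau|(\ln|\tau|)^p$ at large $|\tau|$. By (16), certainty is impossible for $p>3$ and attainable for $p\le3$.

The imitator in (26) is the ordinary Rindler observer. The Rindler-Rindler observer of [3,4] follows

$$t=\frac{e^{a_1\mathcal X}}{a_1}\sinh a_1\mathcal T,\qquad z=\frac{e^{a_1\mathcal X}}{a_1}\cosh a_1\mathcal T,$$

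with $\mathcal T=a_2^{-1}\sinh a_2\lambda$ and $\mathcal X=a_2^{-1}\cosh a_2\lambda$. Here $d\tau=e^{a_1\mathcal X}d\lambda$, and the signed rapidity is $a_1\mathcal T+a_2\lambda$. The proper acceleration is therefore $(a_2+a_1\cosh a_2\lambda)e^{-a_1\mathcal X}$, which tends to zero at both ends.

Take a bump $f\ge0$. By (6) and (8), the variance of $\phi(f(\cdot-2j))$ on this worldline tends to $E(f)/8\pi^2$ as $|j|\to\infty$. For the thermal-Rindler observer it exceeds that value by a fixed positive amount, because $k_x$ is positive and translation invariant. All but finitely many cells are marked, and Lemma 1 yields

$$P_{\text{thermal-Rindler, Rindler-Rindler}}(I)\le Ce^{-c|I|} \tag{27}$$

for any positive $a$, $T$, $a_1$ and $a_2$.

This is a four-dimensional statement. In two dimensions, with $a_1=2\pi T$ and $a_2=a$, the two Green's functions of [4] differ only by functions of a single argument. Their mixed derivatives agree, in accordance with [3].

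## VI. Rotating observer in thermal bath and the Rindler-rotating case

For uniform rotation $\eta$ is a positive constant, so $J_x(I)=T(1+\eta)^2e^{-\eta}|I|$. The worldline is regular, keeps moving and has bounded $\gamma$. Hence

$$\tfrac14\exp\!\big[-800\,T(1+\eta)^2e^{-\eta}|I|\big]\le\sup_yP_{x,y}(I)\le Ce^{-c|I|}, \tag{28}$$

where the supremum runs over *all* worldlines, stationary or not, with no bound on their acceleration.

This covers the Rindler-rotating trajectory of [4], whenever it is timelike and is read in its proper time. It also covers the stationary trajectory of [5]. Each is rejected with exponentially small error at every nonzero rotation speed, and no other choice of vacuum trajectory avoids this. The same upper bound holds for inertial motion at nonzero speed and for every nonconstant smooth periodic motion.

## VII. Summary and conclusions

Reference [4] suggested that a second non-inertial observer can separate a real bath from the Rindler vacuum. Equation (15) makes this a quantitative statement about all regular imitations and all measurements on the worldline. For a regular observer who keeps moving, the best imitation has an error exponent comparable to $J$, up to an additive constant. Up to constant factors in that exponent, no regular vacuum trajectory does better than the observer's own.

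The two models of [4] lie on opposite sides of the threshold (16). A rotating observer accumulates evidence for the bath linearly in time. A Rindler observer collects only a finite amount.

The results have the following limits.

- The number 800 is crude, and the constant in Lemma 3 comes from compactness and is not explicit.
- Theorem 2 excludes observers who linger near rest for arbitrarily long periods. Some such exclusion is necessary, since exact rest gives $P=\frac12$ against the Unruh observer.
- When $\gamma$ is unbounded, we have not treated imitators with unbounded acceleration or with unbounded first or second derivatives of it.
- Extended detectors and couplings to transverse gradients lie outside $\mathcal A(I)$.

## Appendix A: Derivation of Eq. (18)

Let $\Psi=(\psi_n)_{n\ge0}$. This is a unit vector in $\ell^2$, locally Lipschitz in $\tau$, and it satisfies $|\Psi-\Psi'|\le\frac\pi2|\eta-\eta'|$. As in IMS localisation [17], we use the identity

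$$|f\Psi-f'\Psi'|^2=(f-f')^2+ff'|\Psi-\Psi'|^2 .$$

With $ff'\le\frac12(f^2+f'^2)$ it gives

$$\sum_nE(\psi_nf)\le E(f)+\int Qf^2,\qquad Q(\tau)=\int\frac{|\Psi-\Psi'|^2}{s^2}d\tau'. \tag{A1}$$

We show that $Q\le72V_x$. Fix $\tau$. For $s>0$ put $h(s)=\Psi(\tau+s)-\Psi(\tau)$, and let

$$v(s)=\frac1s\int_0^s|h|^2-\Big|\frac1s\int_0^sh\Big|^2\le1$$

be the variance of $\Psi$ on $[\tau,\tau+s]$. For any two points of the worldline,

$$u\cdot u'\ge\cosh(\eta-\eta')\ge1+\frac2{\pi^2}|\Psi-\Psi'|^2 .$$

Equation (1) then gives $\sigma_x(\tau+s,\tau)\ge s^2(1+4v/\pi^2)$. Since $v\le1$, it follows that $k_x\ge v/(4s^2)$.

The norm $\|h/s\|$ in $L^2(0,\infty)$ is finite. By Fubini's theorem,

$$\int_0^\infty\frac{ds}{s^3}\int_0^s|h|^2=\tfrac12\|h/s\|^2 .$$

By Minkowski's inequality,

$$\Big\|s^{-2}\!\int_0^sh\Big\|\le\int_0^1\|h(qs)/s\|\,dq=\tfrac23\|h/s\| .$$

Hence $\int_0^\infty v\,s^{-2}ds\ge(\frac12-\frac49)\|h/s\|^2=\frac1{18}\|h/s\|^2$. The same argument applies to the past of $\tau$, so $V_x\ge Q/72$.

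By (7), the right side of (A1) is at most $(2+36)\,8\pi^2\mu_x(f)$. This is (18).

## Appendix B: Proof of Lemma 2

Set $\kappa=1$, so that $K=2\theta(r)(\cosh\Delta t-\cosh r)$, a smooth function of $(\tau,\tau')$. Suppose $y$ exists, and normalise $x(0)=y(0)=0$. The functions $K(\cdot,\tau')$ are linear combinations of $1$, $y^\mu$ and $y^2$. Their span $\mathcal E$ therefore has dimension at most six. This is the finite-rank property behind Cayley–Menger determinants.

**Step 1: the spatial path lies on a line.** We use Ax's theorem [18]: if $R_1,\dots,R_n\in\mathbb C[[h]]$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(R_1,\dots,R_n,e^{R_1},\dots,e^{R_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.

Fix $\tau_0$ with $\dot{\mathbf x}(\tau_0)\ne0$. For each $\tau'$ with $\mathbf x(\tau')\ne\mathbf x(\tau_0)$, let $R$ be the formal Taylor series of $r(\cdot,\tau')$ at $\tau_0$. Its square is a polynomial in the series of $\mathbf x$. Equation (4) gives

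$$(K+2R)e^{2R}-4R\cosh(\Delta t)\,e^R+2R-K=0,$$

with nonzero leading coefficient. All the series $R$ and $e^R$ are thus algebraic over one field with at most ten generators: the series of $\mathbf x$, of $e^t$, and of a basis of $\mathcal E$.

By Ax's theorem, the series $R$ span a finite-dimensional rational vector space modulo constants. Therefore $\partial_\tau r$ and $\partial_\tau^2r$ at $\tau_0$ take only countably many values as $\tau'$ varies.

Let $\varphi$ be the angle between $\dot{\mathbf x}(\tau_0)$ and $\mathbf x(\tau_0)-\mathbf x(\tau')$, so that $\partial_\tau r=|\dot{\mathbf x}|\cos\varphi$. A continuous function with countable range on an interval is constant. Hence, for $\tau'$ near $\tau_0$, $\cos\varphi$ equals its one-sided limit $\pm1$. The path is straight near $\tau_0$, and $\ddot{\mathbf x}(\tau_0)=q\,\dot{\mathbf x}(\tau_0)$ for some number $q$.

For general $\tau'$ we then have

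$$\partial_\tau^2r=q|\dot{\mathbf x}|\cos\varphi+|\dot{\mathbf x}|^2\frac{\sin^2\varphi}{r} .$$

When $\sin\varphi\neq0$, the two derivatives determine $\varphi$ and $r$. So the distance of $\mathbf x(\tau')$ from the tangent line at $\tau_0$ takes countably many values. This distance is continuous and vanishes at $\tau_0$, so it is identically zero. Let $z$ be the coordinate along the line.

**Step 2: $|z|\to\infty$ at both ends.** Otherwise, since $z$ has no finite limit, its limit points at one end contain an interval. We treat the future end; the past end is symmetric.

If $q\to\infty$ along a sequence with $z(q)\to z_*$, then

$$e^{-t(q)}K(\tau,q)\longrightarrow e^{-t(\tau)}\theta(z(\tau)-z_*).$$

The limit belongs to $\mathcal E$, because a finite-dimensional space is closed under pointwise limits.

For distinct limit points $z_1,\dots,z_7$ these functions are linearly independent. Indeed, a relation $\sum c_i\theta(z(\tau)-z_i)=0$ would hold in the limit at each $z_j$. But the matrix $\theta(z_i-z_j)$ is positive definite, since $\hat\theta(\omega)=\frac{\pi^2}2\,{\rm sech}^2\frac{\pi\omega}2>0$. This contradicts $\dim\mathcal E\le6$.

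**Step 3: the two ends are incompatible.** Orient the line so that $z\to+\infty$ in the future. In the past, $\epsilon z\to-\infty$ for some $\epsilon=\pm1$. The functions $w=t-z$ and $\tilde w=t-\epsilon z$ are strictly increasing and vanish at $\tau=0$.

With $d=\Delta t-r>0$ we have $K=2r[\sinh d+(\cosh d-1)\coth r]$. Hence

$$2r(e^d-1)\le K\le2r\coth r\,(e^d-1). \tag{B1}$$

Define $\xi_q=2y(q)/K(0,q)$. Then $\xi_q^2=4/K(0,q)\to0$ as $|q|\to\infty$, and

$$\xi_q\cdot y(\tau)=1-\frac{K(\tau,q)}{K(0,q)}+\frac{K(\tau,0)}{K(0,q)} .$$

By (B1), the right side converges as $q\to\pm\infty$. The span of the points $y(\tau)$ contains a timelike vector, so the metric is nondegenerate on it. Thus $\xi_q$ converges to null vectors $\xi_\pm$, with

$$\xi_+\cdot y=c_+(1-e^{-w}),\qquad \xi_-\cdot y=c_-(1-e^{\tilde w}), \tag{B2}$$

where $c_+=(1-e^{-w(+\infty)})^{-1}$ and $c_-=(1-e^{\tilde w(-\infty)})^{-1}$ are finite and positive. Using (B1) once more,

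$$\xi_+\cdot\xi_-=\lim_{q\to-\infty}\xi_+\cdot\xi_q=-c_+\lim_{q\to-\infty}\frac{e^{-w(q)}-1}{|z(q)|\,(e^{-\tilde w(q)}-1)} .$$

If $\epsilon=-1$, the last fraction is eventually at least $e^{2|z|}/|z|$ and diverges, which is impossible.

If $\epsilon=1$, then $\tilde w=w$ and the limit is zero. Orthogonal null vectors are proportional, so (B2) makes $1-e^{-w}$ proportional to $1-e^w$. This is false, because $w$ is not constant. ∎

## Appendix C: Derivation of Eq. (23)

Shift the cell to $[0,2]$. In either state, with Wightman function $G$,

$$m\langle b_m^\dagger b_m\rangle=\iint\chi\chi'e^{-2\pi ims}\,G(\tau,\tau'). \tag{C1}$$

**Vacuum.** The first term of (2) contributes $(4\pi^2)^{-1}\int_0^\infty\omega|\hat\chi(\omega+2\pi m)|^2d\omega$, which decreases faster than any power of $m$.

For the second term, insert $u_1\cdot u_2-1=-\frac12(u_1-u_2)^2$ in (1). This gives $k_y=H/(1+s^2H)$, with

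$$H=-\frac12\int_0^1\!\!\int_0^1\Big(\int_{q_2}^{q_1}\dot u(\tau'+qs)\,dq\Big)^2dq_1dq_2\ \ge0 .$$

In the rest frame of $y$ at the start of the cell, $\dot u$ and its first two derivatives are bounded throughout the cell by a constant depending on $A$. So $k_y$ is bounded in $C^2$. Two integrations by parts bound its contribution to (C1) by $Cm^{-2}$. This proves the first inequality in (23).

**Bath.** The vacuum part of (C1) is nonnegative. It suffices to bound from below

$$Z=\iint\chi\chi'\cos(2\pi ms)\,G_{\rm th}.$$

Write $\Gamma=\Gamma_j$. On the cell, $c\Gamma\le u^0\le C\Gamma$ and $\sigma_x\le Cs^2$. For large $\eta_*$ this implies

$$c\Gamma|s|\le r\le\Delta t\le C\Gamma|s|,\qquad |\partial_\tau r|\le C\Gamma,\qquad \Delta t-r=\frac{\sigma_x}{\Delta t+r}\le\frac{C|s|}\Gamma .$$

For $z>0$ we have $0\le1-\Lambda(z)\le1/z$ and $\Lambda(z)\le z/3$. Equation (3) then gives

$$G_{\rm th}=\frac T{8\pi r}+O(\Gamma^{-2}s^{-2}). \tag{C2}$$

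Split $Z$ into three regions.

1. For $|s|<1/\Gamma$ the integrand is nonnegative, and we discard it.
2. For $1/\Gamma\le|s|\le1/(8m)$ the cosine is at least $1/\sqrt2$. Also $\int\chi(\tau)\chi(\tau-s)d\tau\ge\frac12$ when $\eta_*$ is large. The leading term of (C2) contributes at least $c\Gamma^{-1}\ln(\Gamma/8m)$.
3. For $|s|>1/(8m)$, integrate the leading term by parts in $\tau$. Since $r^{-1}\le C/(\Gamma|s|)$ and $|\partial_\tau r^{-1}|\le C/(\Gamma s^2)$, both the boundary term and the remaining integral are $O(\Gamma^{-1})$.

The remainder in (C2), integrated over $|s|\ge1/\Gamma$, is also $O(\Gamma^{-1})$. Therefore

$$Z\ge\frac{c\ln(\Gamma/m)-C}{\Gamma}.$$

For $m\le\Gamma^{3/4}$ and large $\eta_*$, this is at least a constant times $\eta_j/\Gamma$. The second inequality in (23) follows.

## Appendix D: Derivation of Eq. (25)

Let $\Sigma$ be the covariance matrix of the quadratures $b+b^\dagger$ and $-i(b-b^\dagger)$ of the counted modes, in either state. It equals the identity in the Fock vacuum of these modes. The mean count is $N=\frac14{\rm Tr}(\Sigma-1)$.

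**Bound on $\Sigma$.** A unit combination of quadratures is $\phi(f)$, where $f=\sum_{j}\sum_{m\ne0}d_{jm}g_{jm}$ and $\sum|m||d_{jm}|^2=2$. The $g_{jm}$ are orthonormal. Differentiating gives $\|\dot f\|^2\le C\sum m^2|d_{jm}|^2$ for arbitrary coefficients.

Interpolation between these two facts yields $E(f)\le C\sum|m||d_{jm}|^2$. Equations (7)–(9) now give $\Sigma\le M$ in both states, with a constant $M\ge2$ that depends only on $A$ and $\chi$.

**Generating function.** For $0<z<1$, the operator $z^{\mathcal N}$ is proportional to a thermal density matrix. The overlap formula for Gaussian states [19] gives

$$\langle(1+h)^{\mathcal N}\rangle=\det(1-hB)^{-1/2},\qquad B=\tfrac12(\Sigma-1), \tag{D1}$$

for $-1<h<0$. The left side is a power series in $1+h$ with nonnegative coefficients. By Pringsheim's theorem, (D1) extends to $h>0$ as long as $1-hB$ stays positive.

The uncertainty relation gives $\Sigma\ge\Omega^T\Sigma^{-1}\Omega$, where $\Omega$ is the standard symplectic matrix. Hence ${\rm Tr}\,\Sigma^{-1}\le{\rm Tr}\,\Sigma$, and

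$${\rm Tr}B^2\le\frac M4{\rm Tr}(\Sigma+\Sigma^{-1}-2)\le2MN .$$

For $|h|\le1/M$ we have $\|hB\|\le\frac12$. Using $-\ln(1-q)\le q+q^2$ for $|q|\le\frac12$, we obtain

$$\ln\langle(1+h)^{\mathcal N}\rangle\le(h+Mh^2)N. \tag{D2}$$

**Error probabilities.** Put $h_0=1/(4M)\le\frac18$. Apply Markov's inequality to (D2), with $h=h_0$ in the vacuum and $h=-h_0$ in the bath:

$$\ln\Pr{}_0(\mathcal N\ge N_T/2)\le\tfrac54h_0N_0-\tfrac12N_T\ln(1+h_0),$$

$$\ln\Pr{}_T(\mathcal N<N_T/2)\le-\tfrac34h_0N_T-\tfrac12N_T\ln(1-h_0).$$

Since $N_0\le N_T/4$, both right sides are at most $-h_0N_T/8$. Together with (24), this proves (25).

## References

1. W. G. Unruh, Phys. Rev. D **14**, 870 (1976).
2. S. Takagi, Prog. Theor. Phys. Suppl. **88**, 1 (1986).
3. S. Kolekar and T. Padmanabhan, arXiv:1309.4424; see also arXiv:1308.6289.
4. C. Chowdhury, S. Das, S. Dalui and B. R. Majhi, arXiv:1902.06900.
5. C. R. D. Bunney, L. Parry, T. R. Perche and J. Louko, Phys. Rev. D **109**, 065001 (2024), arXiv:2310.05700.
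6. S. Abdolrahimi, arXiv:1304.4237.
7. S. S. Costa and G. E. A. Matsas, arXiv:gr-qc/9412030.
8. J. Doukas, G. Adesso, S. Pirandola and A. Dragan, arXiv:1306.4474.
9. M. Keyl, arXiv:math-ph/0012024; E. Witten, arXiv:2303.02837.
10. H. Araki and S. Yamagami, Publ. RIMS **18**, 283 (1982).
11. A. G. Passegger and R. Verch, *Disjointness of inertial KMS states and the role of Lorentz symmetry in thermalization*; see also arXiv:2502.20328.
12. A. Satz, Class. Quantum Grav. **24**, 1719 (2007); J. Louko and A. Satz, Class. Quantum Grav. **25**, 055012 (2008).
13. H. A. Weldon, Phys. Rev. D **62**, 056010 (2000).
14. C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).
15. P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983); E. M. Harrell and S. Yıldırım Yolcu, J. Funct. Anal. **256**, 3977 (2009).
16. M. Fiedler, Proc. Amer. Math. Soc. **30**, 27 (1971).
17. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
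18. J. Ax, Ann. of Math. **93**, 252 (1971).
19. C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).
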